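# On the defining equations of orbital varieties

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give closed formulas for equations which cut out the closure of any orbital variety of any complex semisimple Lie algebra. A power of its Chow form is a product, over the Weyl group, of lowest coefficients of explicit resultants, and the exponents are values of its characteristic polynomial. A second formula uses one resultant and needs only a Weyl group element as input. We also obtain equations for the conormal varieties of Schubert varieties and for the associated varieties of simple highest weight modules. Finally, we show that formulas of this complexity are necessary: for certain orbital varieties of $sl(N,\mathbb C)$, every system of defining equations has a member of degree exponential in $\sqrt N$.

## I. Introduction

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra with Weyl group $W$. The irreducible components of the sets $\mathcal O\cap\mathfrak n$, where $\mathcal O$ runs over the nilpotent orbits, are the *orbital varieties* of $\mathfrak g$. They are Lagrangian in their orbits, and the associated variety of a highest weight module is a union of their closures ([J], [BB]). This makes them the natural geometric models for such modules in the orbit method. Each orbital variety $\mathcal V$ also has a *characteristic polynomial* $p_{\mathcal V}$, and these polynomials form bases of Springer's representations of $W$.

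An orbital variety is easily parametrized, but its equations have been known only in special families. Benlolo and Sanderson [BS] drew attention to the absence of a general formula and studied the first nonlinear case, that of a hypersurface in the nilradical of a parabolic subalgebra of $sl(N,\mathbb C)$. They conjectured that the nonlinear equation is the coefficient of the lowest power of $t$ in a corner minor of $x+t\,\mathrm{id}$. Joseph and Melnikov [JM] proved this. Equations are also known for matrices of square zero [M], for components of two-row Springer fibres [SP], and for conormal varieties in certain Grassmannians [Si]. The examples of [KS] and [W] indicate that the general case is much less tame.

We give formulas which hold for every orbital variety of every semisimple Lie algebra. As in [BS] one passes to a lowest coefficient in $t$, but minors are replaced by resultants. The idea is to perturb $x\in\mathfrak n$ to a regular semisimple element $th+x$. Its extremal eigenvectors in a fixed representation, one for each $v\in W$, are explicit polynomials in $x/t$. The graph of each is a graded affine space, so elimination on it is performed by an ordinary resultant, with no extraneous factor. As $t\to0$ the graph breaks up into conormal varieties of Schubert varieties, and these project onto the closures of the orbital varieties. The lowest coefficient $R_v$ of the resultant is therefore a product of Chow forms. It remains to isolate the one we want.

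We do this in two ways. Theorem 1 shows that the Chow form of the conormal variety attached to $w$ is the primitive part of $R_w$ in a suitable set of variables. Theorem 2, our main result, gives the Chow form $C_{\mathcal V}$ of an orbital variety of codimension $k$ directly:
$$C_{\mathcal V}^{\,e}=\prod_{v\in W}R_v^{\,(-1)^kp_{\mathcal V}(v\rho)},$$
where $e$ is an explicit positive integer. The same product gives the associated variety of a simple highest weight module from its character. For $sl(N,\mathbb C)$ one can use instead the resultant of certain corner minors read from a Young tableau (Theorem 3).

The equations so obtained are large, and this cannot be helped. Theorem 4 exhibits orbital varieties of $sl(N,\mathbb C)$ which have the resultant locus of a system of bilinear forms as a linear section. No system of equations of degree polynomial in $N$ can define them. Our equations are set-theoretic. We do not obtain generators of the prime ideal, nor the character of the coordinate ring.

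The degeneration of Section III is classical ([KL], [CG, §3.4]), and so in substance are the three lemmas about it (see also [J], [R]). We include their short proofs. Lowest coefficients of perturbed resultants were used by Canny [C], and our product formula has a model in the expression of $A$-discriminants by principal determinants [GKZ, Ch. 10]. Other borrowings are noted where they occur.

## II. Some background and notation

Let $G$ be the simply connected group of $\mathfrak g$, let $B$ and $H$ be the subgroups with Lie algebras $\mathfrak h\oplus\mathfrak n$ and $\mathfrak h$, and let $\mathcal B=G/B$, with Schubert cells $\mathcal B_w$. Let $\Phi^+$ be the set of positive roots, $n=|\Phi^+|$, and $\rho$ their half-sum. We fix root vectors and write $x=\sum x_\alpha e_\alpha$ for $x\in\mathfrak n$. Define $h\in\mathfrak h$ by $\alpha(h)=\operatorname{ht}\alpha$. Choose a $W$-invariant inner product for which every $(\alpha,\alpha)$ is an even integer. For $p\in S(\mathfrak h^*)$ and a weight $\mu$, we write $p(\mu)$ for the result of replacing each root $\alpha$ by the integer $(\alpha,\mu)$.

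Let $E$ be the simple module of highest weight $\rho$, so that $\mathcal B\subset\mathbb P(E)$. Choose a basis of weight vectors $\varepsilon_i$, of weights $\mu_i$, with coordinates $\xi_i$. Put $\delta_i=\operatorname{ht}(\rho-\mu_i)$. We use $v\in W$ as the index of the basis vector of weight $v\rho$.

The variety
$$Y=\{(x,gB)\in\mathfrak n\times\mathcal B\mid x\in g\cdot\mathfrak n\}$$
is the union of the conormal bundles of the cells $\mathcal B_w$. Their closures $Y_w$ are its irreducible components and have dimension $n$. Let $\pi$ be the projection to $\mathfrak n$. By [St] and [J], the sets $\mathcal V_w=\pi(Y_w)$ are exactly the closures of the orbital varieties. **From now on, "orbital variety" means such a closure.** Let $k(w)$ be the codimension of $\mathcal V_w$ in $\mathfrak n$. The general fibre of $Y_w\to\mathcal V_w$ has dimension $k(w)$, and we denote by $d_w$ its degree in $\mathbb P(E)$.

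The characteristic polynomial of an orbital variety $\mathcal V$ of codimension $k$ is its $H$-equivariant class $p_{\mathcal V}\in S^k(\mathfrak h^*)$, normalized so that the hyperplane $x_\alpha=0$ has class $\alpha$. It is a nonzero polynomial in the positive roots with nonnegative integer coefficients. In particular $p_{\mathcal V}(\rho)>0$. We leave aside the trivial cases $\mathcal V=\mathfrak n$ and $\mathcal V=0$, so that $0<k<n$.

To turn the grading by heights into the usual one, we use the finite flat map
$$\kappa:\mathbb C^n\to\mathfrak n,\qquad \kappa(y)=\sum_\alpha y_\alpha^{\operatorname{ht}\alpha}e_\alpha .$$
The scheme $\kappa^{-1}(\mathcal V)$ defines a cycle in $\mathbb P^{n-1}$ of codimension $k$ and degree $p_{\mathcal V}(h)$. We call its Chow form [GKZ, Ch. 3] the *Chow form* $C_{\mathcal V}$ of $\mathcal V$. It is a polynomial in the entries of an $n\times k$ matrix $\Lambda$, of degree $p_{\mathcal V}(h)$ in each column. It vanishes exactly when $\operatorname{rk}\Lambda<k$ or the image of $\Lambda$ contains some $y\ne0$ with $\kappa(y)\in\mathcal V$. Every component of $\kappa^{-1}(\mathcal V)$ maps onto $\mathcal V$, so distinct orbital varieties have coprime Chow forms.

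All identities between such polynomials are understood up to a nonzero constant factor. The next lemma recalls how a Chow form yields equations.

**Lemma 1:** Let $X$ be a union of orbital varieties of codimension $k$, and let $C$ be a product of positive powers of their Chow forms. Let $y$ be the first column of $\Lambda$. Expand $C$ in the entries of the other columns, and let $\mathcal F$ be the set of its coefficients, which are polynomials in $y$.

(a) The common zero set of $\mathcal F$ is $\kappa^{-1}(X)$.

(b) Split each member of $\mathcal F$ into parts, according to the residues of the exponents of the $y_\alpha$ modulo $\operatorname{ht}\alpha$. In each part replace $y_\alpha^{b}$ by $x_\alpha^{\lceil b/\operatorname{ht}\alpha\rceil}$. The common zero set of the resulting polynomials is $X$.

**Proof:** If $\kappa(y)\in X$, then $C$ vanishes whatever the other columns are. If not, a general $\mathbb P^{k-1}$ through $[y]$ misses the projectivization of $\kappa^{-1}(X)$, which has codimension $k$. This proves (a).

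The set $\kappa^{-1}(X)$ is stable under multiplication of $y_\alpha$ by roots of unity of order dividing $\operatorname{ht}\alpha$. Hence the parts in (b) vanish on it, and they still define it. A part has the form $y^a f(\kappa(y))$ with $0\le a_\alpha<\operatorname{ht}\alpha$. It vanishes at $y$ exactly when $f(x)\prod_{a_\alpha>0}x_\alpha$ vanishes at $x=\kappa(y)$. ∎

## III. A degeneration to the conormal varieties

For $x\in\mathfrak n$ there is a unique unipotent $u(x)\in B$ with $u(x)\cdot h=h+x$. The vector $\eta_v(x)=u(x)\varepsilon_v$ is an eigenvector of $h+x$. Solving the eigenvector equation one height at a time gives
$$\eta_v(x)=\sum_{r\ge0}\ \sum_{\beta_1,\dots,\beta_r\in\Phi^+}\frac{(-1)^r\,x_{\beta_1}\cdots x_{\beta_r}}{\operatorname{ht}(\beta_1)\operatorname{ht}(\beta_1+\beta_2)\cdots\operatorname{ht}(\beta_1+\dots+\beta_r)}\;e_{\beta_r}\cdots e_{\beta_1}\varepsilon_v. \tag{1}$$
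The sum is finite. The $i$-th coordinate of $\eta_v(\kappa(y))$ is a form of degree $\delta_v-\delta_i$ in $y$, and its $v$-th coordinate is $1$.

Regard the points of $\mathcal B$ as Borel subalgebras and put
$$\mathcal Y=\{(t,x,\mathfrak b')\in\mathbb C\times\mathfrak n\times\mathcal B\mid th+x\in\mathfrak b'\}.$$
The fibre over $t=0$ is $Y$. For $t\neq0$ the element $th+x=u(x/t)\cdot th$ is regular semisimple, so the fibre is the disjoint union of the graphs
$$Y_v^t=\{(x,[\eta_v(x/t)])\mid x\in\mathfrak n\},\qquad v\in W.$$
Let $\mathcal Y_v$ be the closure of $\bigcup_{t\ne0}\{t\}\times Y_v^t$. The $\mathcal Y_v$ are the components of $\mathcal Y$ of dimension $n+1$. Let $Y_v^0$ be the divisor of $t$ on $\mathcal Y_v$. It is an $n$-dimensional cycle on $Y$.

**Lemma 2:** $Y_v^0=\sum_{u\le v}m_{uv}Y_u$, where the $m_{uv}$ are nonnegative integers and $m_{vv}=1$.

**Proof:** The variety $\mathcal Y_v$ lies over the closure of $\mathcal B_v$, so only $u\le v$ can occur. Over $\mathcal B_v$, the variety $\mathcal Y$ is the $B$-homogeneous vector bundle with fibre $\mathbb Ch\oplus(\mathfrak n\cap v\cdot\mathfrak n)$, and it coincides with $\mathcal Y_v$. The function $t$ is a nonzero linear form on each fibre, so it vanishes to order one. ∎

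The $Y_v^0$ are thus a basis of the $n$-dimensional cycles on $Y$. We identify these cycles, with rational coefficients, with $\mathbb Q[W]$ by $Y_v^0\leftrightarrow v$. We write
$$Y_w=\sum_v a_{wv}Y_v^0 .$$

**Lemma 3:** For $\theta\in\mathbb Q[W]$, the cycle $Y_w\cdot\theta$ involves only those $Y_u$ for which $\mathcal V_u\subseteq\mathcal V_w$.

**Proof:** It suffices to treat $\theta=1+s$, where $s$ is a simple reflection. Let $\gamma$ be the natural map from $\{(z,\mathfrak b')\mid z\in\mathfrak b'\}$ to $\{(z,\mathfrak p')\mid z\in\mathfrak p'\}$, where $z\in\mathfrak g$ and $\mathfrak p'$ runs over the minimal parabolic subalgebras of type $s$. It is a proper map between smooth varieties of equal dimension. Over the regular semisimple $z$ it is an étale double cover.

After base change along $(t,x)\mapsto th+x$, the refined Gysin map gives an operator $\gamma^!\gamma_*$ on the Chow groups of $\mathcal Y$ and of $Y$. It commutes with intersection with $t=0$, and it preserves supports over closed subsets of $\mathfrak n$ [F, §§6.2, 6.4, 6.6]. Looking over $t\ne0$, we see that it sends $\mathcal Y_v$ to $\mathcal Y_v+\mathcal Y_{vs}$. On the cycles of $Y$ it is therefore right multiplication by $1+s$. ∎

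**Lemma 4:** Suppose that $\sum_v a_vY_v^0=\sum_u c_uY_u$, and that $c_u=0$ whenever $k(u)<k$. Then
$$\sum_v a_v(-v\rho)^k=\sum_{k(u)=k}c_u\,d_u\,p_{\mathcal V_u}.$$

**Proof:** Let $c$ be the $H$-equivariant first Chern class of $\mathcal O(1)$ on $\mathcal B\subset\mathbb P(E)$. We apply $Z\mapsto\pi_*(c^k\cap Z)$ to both sides. The cycle $Y_v^0$ is equivariantly rationally equivalent to $Y_v^1$. The latter maps isomorphically to $\mathfrak n$, and $\eta_v$ trivializes $\mathcal O(-1)$ on it with weight $v\rho$. So $Y_v^0$ gives $(-v\rho)^k$. The cycle $Y_u$ gives a class of codimension $k$ supported on $\mathcal V_u$. This class is $0$ if $k(u)>k$, and it is $d_u\,p_{\mathcal V_u}$ if $k(u)=k$. ∎

## IV. The resultants

Let $\Sigma$ be the vector space of all polynomials
$$\sigma(y,\xi)=\sum_i\sigma^i(y)\,\xi_i,\qquad \sigma^i\text{ a form of degree }1+\delta_i\text{ on }\mathbb C^n .$$
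For $\sigma\in\Sigma$, the expression $\sigma\big(y,\eta_v(\kappa(y)/t)\big)$ is a form of degree $1+\delta_v$ in $y$. Its coefficients are polynomials in $t^{-1}$.

Let $1\le k\le n$. We denote by $\mathcal P_k$ the space of tuples $(\Lambda,\sigma_1,\dots,\sigma_k)$, where $\sigma_j\in\Sigma$ and $\Lambda$ is an $n\times k$ matrix of rank $k$. When $k=n$ we fix $\Lambda=\mathrm{id}$. The space $\mathcal P_k$ is the complement in an affine space of a subset of codimension at least two. A rational function on it is therefore determined by its divisor.

**Definition:** For $v\in W$, form the resultant of the $k$ forms
$$\sigma_j\big(\Lambda z,\ \eta_v(\kappa(\Lambda z)/t)\big),\qquad j=1,\dots,k, \tag{2}$$
in the $k$ variables $z=(z_1,\dots,z_k)$. The coefficient of the lowest power of $t$ which occurs in it is denoted by $R_v^{(k)}$.

The resultant here is the classical one, a quotient of two explicit determinants. Thus $R_v^{(k)}$ is a polynomial on $\mathcal P_k$ which can be written down from (1).

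We now describe its divisor. Let $\mathbb C^*$ act on $\mathbb C^n$ by scalars, on $\mathfrak n$ through the cocharacter $h$, and on $E$ with weight $-\delta_i$ on $\varepsilon_i$. The induced action on $\mathcal B$ is again that of the cocharacter $h$, and $\kappa$ is equivariant. The quotient
$$P=\big((\mathbb C^n\setminus0)\times\mathcal B\big)/\mathbb C^*$$
is a $\mathcal B$-bundle over $\mathbb P^{n-1}$. The elements of $\Sigma$ are sections of a line bundle on $P$. They have no base point and they separate points.

An $H$-stable cycle $Z$ of dimension $n$ on $\mathfrak n\times\mathcal B$ pulls back along $\kappa$ and descends to a cycle $\widetilde Z$ of dimension $n-1$ on $P$. Consider the incidence variety
$$I=\{([y,\xi];\Lambda,\sigma_1,\dots,\sigma_k)\in P\times\mathcal P_k\mid y\in\operatorname{im}\Lambda,\ \sigma_j(y,\xi)=0\text{ for all }j\}.$$
The projection $q_1:I\to P$ is smooth, and its fibres have codimension $n$ in $\mathcal P_k$. The projection $q_2:I\to\mathcal P_k$ is proper. Hence $D_k(Z)=q_{2*}q_1^*\widetilde Z$ is a divisor on $\mathcal P_k$, additive in $Z$.

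**Proposition 1:** (a) The divisor of $R_v^{(k)}$ is $D_k(Y_v^0)$.

(b) Let $k<n$. Then $D_k(Y_u)=0$ if $k(u)>k$, and $D_k(Y_u)=d_u\operatorname{div}C_{\mathcal V_u}$ if $k(u)=k$.

**Proof:** (a) Apply the same construction to $\mathcal Y_v$, over the $t$-line. This gives a divisor $\mathcal D$ on $\mathbb C\times\mathcal P_k$, all of whose components dominate $\mathbb C$. Taking the divisor of $t$ commutes, on the level of cycles, with flat pull-back and with proper push-forward [F, Lemma 1.7.2 and Proposition 1.4]. So $\mathcal D$ cuts out $D_k(Y_v^0)$ on $t=0$.

For $t\ne0$, the cycle $\widetilde{Y}{}_v^t$ is the section $[y]\mapsto[y,\eta_v(\kappa(y)/t)]$ of $P\to\mathbb P^{n-1}$. Over $t\neq0$, the incidence variety of this family is therefore the variety of common zeros of the forms (2). The map from $\mathbb C^*\times\mathcal P_k$ to $k$-tuples of forms, given by (2), is smooth. Indeed it is linear in the $\sigma_j$, and it is already surjective in the components $\sigma_j^v$.

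The universal variety of common zeros of $k$ forms on $\mathbb P^{k-1}$ maps birationally onto the resultant hypersurface [GKZ, Ch. 13]. By flat base change, $\mathcal D$ is the divisor of the resultant of (2) over $t\neq0$. Having no component in $t=0$, it is the divisor of that resultant divided by its lowest power of $t$. Setting $t=0$ gives (a).

(b) The support of $D_k(Y_u)$ lies in the set where $\operatorname{im}\Lambda$ contains a nonzero point of $\kappa^{-1}(\mathcal V_u)$. If $k(u)>k$, this set has codimension at least two.

If $k(u)=k$, this set is the zero set of $C_{\mathcal V_u}$. Take a component of $\kappa^{-1}(\mathcal V_u)$, of multiplicity $m$. A general $\Lambda$ in the corresponding hypersurface meets its projectivization in one general point. Above that point, $\widetilde Y_u$ is $m$ times a general fibre of $Y_u\to\mathcal V_u$. The $\sigma_j$ restrict there to $k$ general hyperplanes, which meet the fibre in $d_u$ points. The multiplicity of the hypersurface in $D_k(Y_u)$ is thus $md_u$, as claimed. ∎

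## V. Equations from a Weyl group element

Let $w_0$ be the longest element of $W$. It is the only element with $\mathcal V_w=0$.

**Theorem 1:** Let $w\ne w_0$. Regard $R_w^{(n)}$ as a polynomial in the coefficients of the forms $\sigma_1^w,\dots,\sigma_n^w$, over the polynomial ring in the remaining variables. Let $K_w$ be its quotient by the greatest common divisor of its coefficients. Let $y\neq0$ and $x=\kappa(y)$.

(a) A point $(x,[\xi])$ of $\mathfrak n\times\mathcal B$ lies in $Y_w$ if and only if $K_w(\sigma_1,\dots,\sigma_n)=0$ whenever all $\sigma_j(y,\xi)$ vanish.

(b) The point $x$ lies in $\mathcal V_w$ if and only if $K_w(\sigma_1,\dots,\sigma_n)=0$ whenever all $\sigma_j^i(y)$ vanish.

(c) The $K_w$ are nonconstant and pairwise coprime, and $R_v^{(n)}=\prod_{u\le v,\ u\neq w_0}K_u^{m_{uv}}$.

**Proof:** For $u\ne w_0$, let $K'_u$ be the polynomial with divisor $D_n(Y_u)$. It is the Chow form of $\widetilde Y_u$ for the linear system $\Sigma$. So it vanishes exactly when $\sigma_1,\dots,\sigma_n$ have a common zero on $\widetilde Y_u$, and its irreducible factors correspond to the components of $\widetilde Y_u$. Each of these components dominates $Y_u$. The $K'_u$ are therefore nonconstant and pairwise coprime. Since $\widetilde Y_{w_0}=0$, Lemma 2 and Proposition 1 give (c) for the $K'_u$. In particular,
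$$R_w^{(n)}=K'_w\prod_{u<w}(K'_u)^{m_{uw}} .$$

If $u<w$, the coordinate $\xi_w$ vanishes on the closure of $\mathcal B_u$. Hence $K'_u$ does not involve the forms $\sigma_j^w$.

On the other hand, $\xi_w$ is not identically zero on any component $Z$ of $\widetilde Y_w$. Take general $\sigma_1,\dots,\sigma_{n-1}$. They meet $Z$ in a nonempty finite set on which $\xi_w\neq0$. Choose $\sigma_n$ vanishing at a point of this set. A general change of $\sigma_n^w$ then destroys all common zeros on $Z$. So every irreducible factor of $K'_w$ involves the $\sigma_j^w$. It follows that $K_w=K'_w$, and (c) is proved.

In (a), the $\sigma_j$ range over a subspace of $\Sigma$ whose base locus is the point $[y,\xi]$. In (b), the base locus is the fibre of $P$ over $[y]$. If the base locus meets $\widetilde Y_w$, then $K_w$ vanishes on all $n$-tuples from the subspace. If it does not, then $n$ general members have no common zero on $\widetilde Y_w$, whose dimension is $n-1$. ∎

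To write out the equations in (b), substitute in $K_w$ the forms
$$\sigma_j^i=l(y)^{1+\delta_i}\,\tau_j^i-\tau_j^i(y)\,l^{1+\delta_i},$$
where $l$ is a linear form and the $\tau^i_j$ are forms of degree $1+\delta_i$, all with indeterminate coefficients. Expand in these indeterminates, and pass from $y$ to $x$ as in Lemma 1(b).

The same resultants determine the characteristic polynomials.

**Corollary 1:** For $u\ne w_0$, the integer $m_{uv}$ is the exponent of $K_u$ in $R_v^{(n)}$. The $a_{wv}$ are obtained by inverting the unitriangular system of Lemma 2, and
$$d_w\,p_{\mathcal V_w}=\sum_v a_{wv}(-v\rho)^{k(w)} .$$

**Proof:** Combine Theorem 1(c) with Lemma 4. ∎

## VI. Equations from the characteristic polynomial

Give $S^k(\mathfrak h^*)$ the inner product for which $\langle p,\mu^k\rangle=k!\,p(\mu)$. It is positive definite on real polynomials.

**Theorem 2:** Let $\mathcal V$ be an orbital variety of codimension $k$ in $\mathfrak n$. Then
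$$\prod_{v\in W}\big(R_v^{(k)}\big)^{(-1)^k p_{\mathcal V}(v\rho)}=C_{\mathcal V}^{\,e},\qquad\text{where}\qquad e=\frac{k!}{\langle p_{\mathcal V},p_{\mathcal V}\rangle}\sum_{v\in W}p_{\mathcal V}(v\rho)^2$$
is a positive integer. In particular, the product is a polynomial which does not depend on $\sigma_1,\dots,\sigma_k$, and Lemma 1 turns it into defining equations of $\mathcal V$.

**Proof:** Write $\mathcal V=\mathcal V_w$ and $p=p_{\mathcal V}$. Consider the integral cycle
$$Z=\sum_v(-1)^kp(v\rho)\,Y_v^0=\sum_uc_uY_u .$$
By Proposition 1(a), the divisor of the product is $D_k(Z)$.

Evaluating Corollary 1 at $g\rho$, for $g\in W$, gives
$$d_w(-1)^kp(g\rho)=\sum_va_{wv}\,(\rho,v^{-1}g\rho)^k .$$
In $\mathbb Q[W]$ this says that
$$d_wZ=Y_w\cdot\theta,\qquad \theta=\sum_{g\in W}(\rho,g\rho)^k\,g .$$
By Lemma 3, $c_u=0$ unless $\mathcal V_u\subseteq\mathcal V$. If $\mathcal V_u$ is properly contained in $\mathcal V$, then $k(u)>k$. Proposition 1(b) now yields
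$$D_k(Z)=e\operatorname{div}C_{\mathcal V},\qquad e=\sum_{\mathcal V_u=\mathcal V}c_ud_u\in\mathbb Z .$$

To compute $e$, apply Lemma 4 to $Z$. It gives $e\,p=\sum_vp(v\rho)(v\rho)^k$. Taking the inner product with $p$ gives the stated value. This value is positive because $p(\rho)>0$. ∎

Replacing $p_{\mathcal V}$ by a positive multiple only changes the power. So the polynomial of Corollary 1 may be used in Theorem 2 without computing $d_w$.

**Example 1:** Let $\mathcal V$ be the hyperplane $x_\beta=0$, where $\beta$ is simple. Then $k=1$ and $p_{\mathcal V}=\beta$. The matrix $\Lambda$ is a vector $y$, and the resultant is the value $\sigma(y,\eta_v(\kappa(y)/t))$. Write $\rho-v\rho=\sum n_\alpha(v)\alpha$, the sum being over the simple roots. The lowest power of $t$ comes from the terms of (1) which climb to the highest weight by simple roots. Hence
$$R_v^{(1)}=\sigma^{1}(y)\prod_\alpha y_\alpha^{n_\alpha(v)},$$
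where $\sigma^1$ is the coefficient of the highest weight coordinate. The exponents $-(\beta,v\rho)$ add up to zero, so $\sigma^1$ cancels. Since $\sum_v(\beta,v\rho)\,v\rho=e\beta$, what remains is $y_\beta^{\,e}$.

Now let $L$ be a highest weight module whose associated variety has codimension $k$ in $\mathfrak n$, with $0<k<n$. Let $p_L$ be the first nonzero homogeneous term in the expansion of the finite exponential sum $\operatorname{ch}L\cdot\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})$. By [J], $p_L=\sum m_{\mathcal V}\,p_{\mathcal V}$, where $\mathcal V$ runs over the components of codimension $k$ and $m_{\mathcal V}>0$ is the multiplicity. When $L$ is simple there are no other components, by Gabber's equidimensionality theorem, and $p_L$ is given by Kazhdan–Lusztig polynomials.

**Corollary 2:** If $L$ is simple, then $\prod_v\big(R_v^{(k)}\big)^{(-1)^kp_L(v\rho)}$ is a polynomial, and Lemma 1 turns it into defining equations of the associated variety of $L$.

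**Proof:** By Theorem 2, it is a product of positive powers of the Chow forms of the components. ∎

## VII. The case of $sl(N,\mathbb C)$

In this case the auxiliary forms $\sigma_j$ are not needed. Let $\alpha_{ij}$ be the root of the matrix entry $(i,j)$, and let $F_b$ be the span of the first $b$ basis vectors. We use the following result of Spaltenstein [Sp]. If one prescribes the Jordan types of $x$ on all the subspaces $F_b$, or on all the quotients $\mathbb C^N/F_b$, then the resulting subset of $\mathfrak n$ is either empty or irreducible and dense in an orbital variety.

For a standard tableau $T$, let $T_{\le b}$ be the shape formed by its entries $1,\dots,b$. Let $\mathcal V_T$ be the orbital variety whose general element has Jordan type $T_{\le b}$ on $F_b$ for all $b$, the rows giving the Jordan blocks. Fix a shape $\lambda$ other than a single row or column. The $\mathcal V_T$ of shape $\lambda$ are the orbital varieties of the orbit $\mathcal O_\lambda$. They have codimension $k=\sum_j\binom{\lambda'_j}2$, where $\lambda'$ is the dual partition. We write $S\le T$ if $S_{\le b}$ is dominated by $T_{\le b}$ for every $b$.

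Let $T$ be any filling of $\lambda$ by $1,\dots,N$, standard or not, and let $c(i)$ be the column containing $i$. For each of the $k$ pairs $i<j$ lying in a common column, put
$$f_{ij}(x,t)=\sum\frac{x_{il_1}x_{l_1l_2}\cdots x_{l_sj}}{t^s\,(c(i)-c(l_1))\cdots(c(i)-c(l_s))}.$$
The sum is over all chains $i<l_1<\dots<l_s<j$, with $s\ge0$, whose intermediate terms lie outside that column.

Let $z_T=\operatorname{diag}(c(1),\dots,c(N))$. Up to a constant and a power of $t$, the polynomial $f_{ij}$ is the corner minor of $x+t(z_T-c(i))$ with rows $\{i\}\cup J$ and columns $J\cup\{j\}$. Here $J$ consists of the indices between $i$ and $j$ outside the column.

Define $R_T(\Lambda)$ to be the lowest coefficient in $t$ of the resultant of the $k$ forms $f_{ij}(\kappa(\Lambda z),t)$ in $z$. Let $\Delta_T=\prod\alpha_{ij}$, over the same $k$ pairs, be the Specht polynomial of $T$.

**Theorem 3:** (a) Let $T$ be standard. Remove from $R_T$ every irreducible factor which it shares with some $R_S$, where $S$ is standard and $S<T$. What remains is a positive power of $C_{\mathcal V_T}$.

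(b) For each orbital variety $\mathcal V$ of $\mathcal O_\lambda$, the polynomial $p_{\mathcal V}$ is a rational linear combination of the $\Delta_S$. Whenever $m\,p_{\mathcal V}=\sum_Sa_S\Delta_S$ with integers $m$ and $a_S$, we have $C_{\mathcal V}^{\,m}=\prod_SR_S^{\,a_S}$.

**Proof:** Let $T$ be any filling and let $t\ne0$. The $f_{ij}$ belonging to column $c$ are the entries of the Schur complement of $x+t(z_T-c)$ on that column. So all the $f_{ij}$ vanish exactly when $x+tz_T$ is diagonalizable. Each $f_{ij}$ is the sum of $x_{ij}$ and a polynomial in variables of smaller height. Hence they define a reduced complete intersection $X^t$, whose class is $\Delta_T$.

Consider the product of the matrices $x+t(z_T-c)$ for $c=1,\dots,r$. For $x\in X^t$, its rank on $F_b$ is the number of entries $\le b$ of $T$ beyond column $r$. On the limit cycle $X^0$, the rank of $x^r$ on $F_b$ is therefore at most that number. Taking $b=N$, we see that $X^0$ lies in $\overline{\mathcal O}_\lambda\cap\mathfrak n$. Since it has codimension $k$,
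$$X^0=\sum_Sm_{ST}\,\mathcal V_S,$$
where $S$ runs over the standard tableaux of shape $\lambda$ and $m_{ST}\ge0$. If $T$ is standard, the other values of $b$ show that $m_{ST}=0$ unless $S\le T$.

For $t\neq0$ our resultant is the Chow form of the complete intersection $\kappa^{-1}(X^t)$. Chow divisors commute with limits, as in Proposition 1(a), and so do equivariant classes. Thus
$$R_T=\prod_SC_{\mathcal V_S}^{\,m_{ST}},\qquad \Delta_T=\sum_Sm_{ST}\,p_{\mathcal V_S}. \tag{3}$$

The Specht polynomials of the standard tableaux are linearly independent. So the square matrix $(m_{ST})$, with $S$ and $T$ standard, is invertible, and the $p_{\mathcal V_S}$ are linearly independent. Part (b) now follows from (3). The matrix is also triangular, so $m_{TT}>0$. Since the Chow forms are pairwise coprime, (a) follows from (3) as well. ∎

The nonnegative expansion of $\Delta_T$ in (3) is also found in [ST]. It shows that the equations which Lemma 1 extracts from $C_{\mathcal V_T}$ have degree at most $p_{\mathcal V_T}(h)\le\Delta_T(h)\le N^k$.

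**Example 2:** Let $\lambda=(3,1,1)$. For $j=3,4,5$, let $T_j$ be the standard tableau with first column $\{1,2,j\}$. For $T_4$ the equations are $x_{12}=0$ and $x_{i4}-x_{i3}x_{34}/t=0$ for $i=1,2$. Their limit has the two components
$$\mathcal V_{T_3}=\{x_{12}=x_{13}=x_{23}=0\},\qquad \mathcal V_{T_4}=\{x_{12}=x_{34}=x_{13}x_{24}-x_{14}x_{23}=0\}.$$
Notice that the $2\times2$ minor is not the lowest coefficient of any $f_{ij}$. It is detected only by their resultant.

The variety $\mathcal V_{T_5}$ is the hypersurface variety of [BS, Example 11]. Its characteristic polynomial is
$$\alpha_{12}\,\alpha_{45}\,(\alpha_{14}+\alpha_{25})=\Delta_{T_5}-\Delta_{T_4}.$$
Its Chow form is therefore $R_{T_5}/R_{T_4}$.

## VIII. Resultants cannot be avoided

We first realize every conormal variety of $sl(r)$ inside an orbital variety of larger rank. Related constructions appear in [vanL] and [LM].

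Let $N=r(r+3)/2$. On the span of the last $N-r$ basis vectors of $\mathbb C^N$, let $J$ be the upper triangular nilpotent Jordan matrix with blocks of sizes $r,r-1,\dots,1$. Let $x$ be a strictly upper triangular $r\times r$ matrix, and let $g\in GL(r)$ have columns $g_i$. Define $M(x,g)$ to act as $x$ on $F_r$ and as $J$ on the other basis vectors, except that the first vector of the $i$-th block is sent to $g_i\in F_r$ instead of $0$. In the next statement, $Y$ and $Y_w$ refer to $sl(r)$.

**Proposition 2:** For each permutation $w$ of $r$ letters, there is an orbital variety $\mathcal V$ of $sl(N)$ with the following property. For $(x,gB)\in Y$, we have $M(x,g)\in\mathcal V$ if and only if $(x,gB)\in Y_w$.

**Proof:** Let $\Omega$ be the set of strictly upper triangular $M$ which have Jordan type $(r+1,\dots,2)$ on $\mathbb C^N$ and type $(r,\dots,1)$ on $\mathbb C^N/F_r$. For $M\in\Omega$, comparison of ranks shows that
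$$F'_i=F_r\cap\operatorname{im}M^{r+1-i}\qquad(0\le i\le r)$$
has dimension $i$. Clearly $MF'_i\subset F'_{i-1}$. Hence $M\mapsto(M|_{F_r},F')$ is a morphism $\psi:\Omega\to Y$.

Let $(x,gB)\in Y$ and $M=M(x,g)$. The last vectors $b_i$ of the Jordan blocks generate $\mathbb C^N$ under $M$. The vector $M^mb_i$ lies in $F_r$ for $m\ge r+1-i$, and it then equals $x^{m-r-1+i}g_i$. Since $xg_i\in\langle g_1,\dots,g_{i-1}\rangle$, we obtain
$$F_r\cap\operatorname{im}M^j=\langle g_1,\dots,g_{r+1-j}\rangle\qquad(1\le j\le r+1).$$
These dimensions show that $M\in\Omega$, and the formula gives $\psi(M)=(x,gB)$.

For $M\in\Omega$, $b\le r$ and $1\le j\le r+1$, the rank of $M^j$ on $\mathbb C^N/F_b$ is
$$\operatorname{rk}M^j-\dim(F_b\cap F'_{r+1-j}).$$
So the Jordan types on these quotients determine the Schubert cell of $F'$, and are determined by it. In particular, the matrices $M(x,g)$ with $gB\in\mathcal B_w$ all have the same Jordan types on all the quotients $\mathbb C^N/F_b$, $0\le b\le N$.

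Let $\mathcal V^\circ\subset\Omega$ be the set of all strictly upper triangular matrices with those types. By Spaltenstein's result, its closure $\mathcal V$ is an orbital variety. We have $\psi(\mathcal V^\circ)\subset Y_w$, and so $\psi(\mathcal V\cap\Omega)\subset Y_w$. This proves one implication. Conversely, a pair $(x,g)$ with $(x,gB)\in Y_w$ is a limit of pairs lying over $\mathcal B_w$, and those are sent into $\mathcal V^\circ$. ∎

Now fix $a\ge1$ and put $m=2a+1$. Let $A_1,A_2$ be vector spaces of dimension $a+1$, and let $Q_1,\dots,Q_m$ have dimension $2$. Put $A=A_1\oplus A_2$ and $Q=\bigoplus Q_j$. An element $x\in\operatorname{Hom}(Q,A)$ has blocks $x_{ij}:Q_j\to A_i$. Let $\mathcal R$ be the set of $x$ for which the equations
$$\varphi_i(x_{ij}q_j)=0\qquad(i=1,2;\ j=1,\dots,m) \tag{4}$$
have a solution with all $\varphi_i\in A_i^*$ and all $q_j\in Q_j$ nonzero. This is the resultant locus of $2m$ bilinear forms on $\mathbb P^a\times\mathbb P^a\times(\mathbb P^1)^m$. It is closed and irreducible.

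**Theorem 4:** Let $N=(3a+2)(6a+7)$. There is an orbital variety $\mathcal V$ of $sl(N,\mathbb C)$ with the following properties.

(a) Its intersection with a suitable affine subspace of $\mathfrak n$, identified with $\operatorname{Hom}(Q,A)$, is $\mathcal R$.

(b) Every set of polynomials whose common zero set is $\mathcal V$ has a member of degree at least $4^a$.

**Proof:** (a) Let $r=6a+4$, so that $N=r(r+3)/2$. Identify $\mathbb C^r$ with $A_1\oplus A_2\oplus Q_1\oplus\dots\oplus Q_m$, in this order, and let $F$ be the standard flag. Let $v$ be the permutation which reverses the basis of $A$ and the basis of $Q$. The conormal space of $\mathcal B_v$ at $vF$ is $\operatorname{Hom}(Q,A)$. The flags $(1+c)vF$, with $c\in\operatorname{Hom}(A,Q)$, form a transversal slice to $\mathcal B_v$ at that point.

In this slice consider the irreducible cone
$$\mathcal C=\{c\mid \operatorname{rk}(c|_{A_i})\le1\text{ and }\operatorname{rk}(\mathrm{pr}_j\circ c)\le1\text{ for all }i,j\}.$$
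Its points are the maps with blocks $c_{ij}=\gamma_{ij}\,q_j\otimes\varphi_i$, where $\gamma_{ij}\in\mathbb C$. (With two spaces $A_i$ and two spaces $Q_j$, all of dimension two, this would be the singularity of [KS].)

The flag $(1+c)vF$ contains the subspaces $(1+c)A_2$, $(1+c)A$ and $(1+c)A\oplus Q_{>j}$. The kernels of $c|_{A_1}$, $c|_{A_2}$ and $\mathrm{pr}_j\circ c$ are isomorphic, respectively, to
$$(1+c)A\cap A_1,\qquad (1+c)A_2\cap A,\qquad \big((1+c)A\oplus Q_{>j}\big)\cap(A\oplus Q_{<j}).$$
In each intersection the second space belongs to $F$. So $\mathcal C$ is cut out of the slice by closed $B$-invariant conditions. The closure of $B\cdot\mathcal C$ is therefore a Schubert variety $\overline{\mathcal B}_w$ which meets the slice exactly in $\mathcal C$.

The action map from $B\times\operatorname{Hom}(A,Q)$ to $\mathcal B$ is smooth at $(1,0)$. Hence the fibre of $Y_w$ over $vF$ is the fibre over $0$ of the conormal variety of $\mathcal C$. As $\mathcal C$ is a cone, this fibre is the dual cone $\mathcal C^\vee$, the closure of the union of the conormal spaces at smooth points.

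We claim that $\mathcal C^\vee=\mathcal R$. A point $c$ with all $\gamma_{ij}\neq0$ is a smooth point of $\mathcal C$. Varying $\gamma_{ij}$, $\varphi_i$ and $q_j$, we find that $x$ is conormal at $c$ exactly when (4) holds together with
$$\sum_j\gamma_{ij}\,x_{ij}q_j=0\quad(i=1,2),\qquad \sum_i\gamma_{ij}\,\varphi_i\circ x_{ij}=0\quad(j=1,\dots,m). \tag{5}$$
So $\mathcal C^\vee\subseteq\mathcal R$.

Conversely, fix the $\varphi_i$ and $q_j$, and let $x$ be a general solution of (4). The vectors $x_{ij}q_j\in\ker\varphi_i$ and the linear forms $\varphi_i\circ x_{ij}$ on the lines $Q_j/\mathbb Cq_j$ are then general and independent of one another. The second group of equations in (5) fixes each ratio $\gamma_{1j}:\gamma_{2j}$ to be finite and nonzero. The first group becomes a linear relation among $2a+1$ general vectors of $\mathbb C^{2a}$. Such a relation exists, and all its coefficients are nonzero. Thus $x\in\mathcal C^\vee$, which proves the claim.

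Let $\mathcal V$ be the orbital variety attached to $w$ by Proposition 2. The map $x\mapsto M(x,v)$ is an affine embedding of $\operatorname{Hom}(Q,A)$, and the preimage of $\mathcal V$ is $\mathcal R$.

(b) Identify each $A_i$ with $\mathbb C^{a+1}$. Restrict to the linear subspace on which $x_{1j}$ has columns $(\ell_j,0)$ and $x_{2j}$ has columns $(0,\ell_j)$, with $\ell_j\in\mathbb C^{a+1}$. There, (4) has a solution exactly when $\varphi_1(\ell_j)\varphi_2(\ell_j)=0$ for all $j$, for some nonzero $\varphi_1,\varphi_2$. This says that the $2a+1$ vectors $\ell_j$ lie in the union of two hyperplanes. Equivalently, some $a+1$ of them are dependent.

So this section of $\mathcal V$ is the zero set of the product of all maximal minors of the matrix $(\ell_1,\dots,\ell_m)$. In any system of equations for $\mathcal V$, some member does not vanish identically on the subspace. Its restriction is divisible by each of these minors, which are distinct and irreducible. Its degree is therefore at least $(a+1)\binom{2a+1}{a}\ge4^a$. ∎

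In particular, no conditions on minors of matrices whose sizes and degrees are polynomial in $N$ can define all orbital varieties. This rules out the power-rank conditions discussed in [BS], as well as any collection of coefficients of minors of $x+t\,\mathrm{id}$. Together with the bound following Theorem 3, it shows that the degree needed to define every orbital variety of $sl(N,\mathbb C)$ is at most $N^{N^2/2}$, and is at least $2^{c\sqrt N}$ for infinitely many $N$, with $c>0$ a constant.
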